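\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\torus}{\C^*\times\C^*}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
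\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tS}{\widetilde{S}_n}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\ASBim}{\mathrm{ASBim}}
\newcommand{\oASBim}{\overline{\mathrm{ASBim}}}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Kar}{\mathrm{Kar}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\topp}{\mathrm{top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}

\title[The affine Hecke category and the commuting stack]{The trace of the affine Hecke category \\ and the commuting stack}
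\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the functor, predicted by Gorsky and Negu\c{t}, from the trace of the affine Hecke category of $GL_n$ to the derived category of the semi-nilpotent commuting stack. One equivariant grading on the target is merged with the homological grading, and we show that the target cannot be left unchanged. The functor sends closures of Coxeter braids to the sheaves $\CE_{\dd}$ and their Hall products. On the idempotent completion its image generates the target, and once the loop parameter is set to zero it is fully faithful up to an explicit adic completion. We deduce their conjecture that the Grothendieck group of the trace is the integral form $\CA$ of the elliptic Hall algebra at $q_1q_2=1$. We also identify the Grothendieck group of the idempotent completion with the whole semi-nilpotent $K$-theoretic Hall algebra at $q_1q_2=1$.
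\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

By a theorem of Morton and Samuelson \cite{MS}, the skein algebra of the torus is the elliptic Hall algebra at $q_1q_2=1$. The positive half of each algebra has a categorical counterpart: the trace of the affine Hecke category $\ASBim_n$ for the first, and coherent sheaves on the commuting stack $\Comm_n$ for the second. Gorsky and Negu\c{t} asked for a functor between the two and for its essential image (\cite[Problem 1.1]{GN1}, refined in \cite[Problem 1.1]{GN2}), and predicted its values on generators. Their main theorem \cite[Theorem 2.9]{GN1} is a surjection:
\begin{equation}
\label{eqn:old}
\widetilde{\CA}\Big|_{(q_1,q_2)\to(q^{-2},q^2)} \twoheadrightarrow \bigoplus_{n=0}^\infty G(\Tr(\ASBim_n))
\end{equation}
where $G(-)$ denotes the Grothendieck group and $\widetilde{\CA}$ is an algebra given by generators and relations. The latter surjects onto an integral form $\CA$ of the elliptic Hall algebra, and \cite[Conjecture 2.5]{GN1} asserts that the right-hand side of \eqref{eqn:old} is isomorphic to the specialization of $\CA$. The recent paper \cite{BLM} describes the relation between the two categories as still conjectural.

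\bigskip

\textbf{In this paper we construct the functor, compute it on objects and morphisms, and prove the conjectured isomorphism.}

\subsection{Affine Soergel bimodules}

Let $R=\C[x_1,\dots,x_n]$ and $\tR=R[\delta]$, with all variables in degree $2$, and let $q$ be the shift which raises degrees by $1$. The extended affine symmetric group $\tS$ acts faithfully on $\tR$. Its subgroup $S_n$ permutes the $x_i$, and the rotation $\omega$ sends $x_i\mapsto x_{i+1}$ for $i<n$ and $x_n\mapsto x_1-\delta$. The category $\ASBim_n$ of \cite{Elias} consists of the summands of sums of shifted tensor products of the bimodules $B_i=\tR\otimes_{\tR^{s_i}}\tR$ and $\Omega^{\pm1}$, where $\Omega$ is $\tR$ with right action twisted by $\omega$. In its homotopy category $\CK(\ASBim_n)$ we have the objects:
$$
T_i=q^{-1}[B_i\to\one],\qquad Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\Omega\, T_{n-1}\cdots T_i
$$
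with $B_i$ in homological degree $0$. We write $\oASBim_n$ for the category with the same objects and with morphisms reduced modulo $\delta$.

Let $\Tr(-)$ denote the pretriangulated hull of the derived horizontal trace of \cite{GHW}, and $\Tr(-)^{\Kar}$ its idempotent completion. Our categories are rigid, so the latter is the cocenter relative to graded vector spaces. We say that objects \emph{generate} a category if they do so under shifts, grading shifts and cones, and that they \emph{thickly generate} it if direct summands are also allowed.

A subset $c\subset\{1,\dots,n-1\}$ cuts $\{1,\dots,n\}$ into $r=n-|c|$ consecutive blocks of sizes $n_1,\dots,n_r$, with $i$ and $i+1$ in the same block if and only if $i\in c$. It cuts any $\dd\in\Z^n$ into vectors $\dd^1,\dots,\dd^r$. Let $s_c$ and $T_c$ be the products of the $s_i$ and of the $T_i$ over $i\in c$, in increasing order. By \cite[Theorem 1.6]{GN1}, $\Tr(\ASBim_n)$ is generated by:
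$$
E_{\dd,c}=E_{\dd^1}\star\dots\star E_{\dd^r}=\Tr(Y_1^{d_1}\cdots Y_n^{d_n}T_c)
$$

\subsection{The commuting stack}

Let $G=GL_n$, and let $X,Y,\xi$ be $n\times n$ matrices of free graded commutative variables, of homological degrees $0,0,-1$ and weights $q_1,q_2,q_1q_2$. All differentials have degree $+1$. We set:
$$
\Comm_n=\Spec\C[X,Y,\xi]\,/\,G,\qquad d\xi=[X,Y]
$$
Let $\sC_n=D^b_{\torus}(\Coh(\Comm_n))$, and let $\sC_n^{\nil}\subset\sC_n$ consist of the complexes supported on the locus where $Y$ is nilpotent. It contains the Hall products $\CE_{\dd,c}=\CE_{\dd^1}\star\dots\star\CE_{\dd^r}$ of \cite{GN1}, which we recall in \eqref{eqn:e}.

The category $\sC_n$ has three gradings, while the trace has two. In fact, already for $n=2$, no exact functor to $\sC_n$ can take the predicted values (Proposition \ref{prop:nogo}). We therefore merge two gradings, as anticipated in \cite[\S1.7]{GN1}. Given a dg module over $\C[X,Y,\xi]$, move its component of homological degree $h$ and weight $q_1^aq_2^b$ to homological degree $h+2b$ and weight $q^{2a-2b}$. The algebra itself becomes a graded dg algebra $A$, in which $X,Y,\xi$ have homological degrees $0,2,1$ and weights $q^2,q^{-2},1$. We obtain the \emph{collapse} functor:
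$$
\col:\sC_n\longrightarrow D(A)
$$
to the derived category of $G$-equivariant graded dg $A$-modules. Let $\sD_n\subset D(A)$ be the subcategory generated by $\col(\sC_n^{\nil})$.

\subsection{Results}

Our first theorem solves the problem above with $\sD_n$ as the target, and proves \cite[Conjecture 1.9(a)]{GN1} in this setting.

\begin{theorem}
\label{thm:functor}
There is an exact functor, commuting with $q$:
$$
\Phi:\Tr(\ASBim_n)^{\Kar}\longrightarrow\sD_n
$$
whose essential image generates $\sD_n$, and such that for all $\dd^1,\dots,\dd^r$:
\begin{equation}
\label{eqn:values}
\Phi(E_{\dd^1}\star\dots\star E_{\dd^r})\cong q^{r-n}\col(\CE_{\dd^1}\star\dots\star\CE_{\dd^r})[r-n]
\end{equation}
\end{theorem}

The second theorem measures how far $\Phi$ is from an equivalence. Let $I$ be the ideal of the identity matrix in the ring $\C[G]^G$ of class functions.

\begin{theorem}
\label{thm:morphisms}
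The functor $\Phi$ factors through a functor $\overline{\Phi}:\Tr(\oASBim_n)^{\Kar}\to\sD_n$ with the following properties.
\begin{itemize}
\item[(a)] For every $M\in\sC_n^{\nil}$, the object $\col(M)$ lies in the essential image of $\overline{\Phi}$.
\item[(b)] For any objects $E,E'$ of the source, $\Hom(E,E')$ is naturally a finitely generated $\C[G]^G$-module, and $\overline{\Phi}$ induces an isomorphism:
$$
\varprojlim_k\ \Hom(E,E')/I^k\Hom(E,E')\ \xrightarrow{\ \sim\ }\ \Hom_{\sD_n}(\overline{\Phi}E,\overline{\Phi}E')
$$
\end{itemize}
\end{theorem}

Both the specialization $\delta=0$ and the completion are needed (Remark \ref{rem:sharp}).

\subsection{$K$-theory and the elliptic Hall algebra}

Let $K_n=G(\sC_n^{\nil})$. The Hall algebra $K=\bigoplus_nK_n$ embeds in the shuffle algebra \cite{Integral}, and $\CA$ is its $\Z[q_1^{\pm1},q_2^{\pm1}]$-subalgebra spanned by the classes $[\CE_{\dd,c}]$. A subscript $q$ will denote base change to $\Z[q^{\pm1}]$ along $(q_1,q_2)\mapsto(q^2,q^{-2})$. Let $\Tr(\AH_n)$ be the cocenter of the extended affine Hecke algebra over $\Z[q^{\pm1}]$.

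\begin{theorem}
\label{thm:k}
\begin{itemize}
\item[(a)] The natural map $\Tr(\AH_n)\to G(\Tr(\ASBim_n))$ is an isomorphism. With respect to the skein product, $\Phi$ induces an isomorphism of algebras:
$$
\bigoplus_{n=0}^\infty G(\Tr(\ASBim_n))\xrightarrow{\ \sim\ }\CA_q,\qquad [E_{\dd,c}]\mapsto(-q)^{-|c|}[\CE_{\dd,c}]
$$
\item[(b)] It extends to isomorphisms $G(\Tr(\ASBim_n)^{\Kar})\cong(K_n)_q$.
\item[(c)] An object of $\Tr(\ASBim_n)^{\Kar}$ is isomorphic to an object of $\Tr(\ASBim_n)$ if and only if its class lies in $\CA_q$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor:conj}
Conjecture 2.5 of \cite{GN1} holds: the map \eqref{eqn:old} factors through an isomorphism $\CA|_{(q_1,q_2)\to(q^{-2},q^2)}\cong\bigoplus_nG(\Tr(\ASBim_n))$.
\end{corollary}

Some related questions are not settled here. We do not compare the images of the morphisms in \cite[Theorem 1.8]{GN1} with the geometric ones, as asked in \cite[Conjecture 1.9(b,c)]{GN1}, and we treat $\star$ only on objects. We also do not prove that the particular objects of \cite[Conjecture 1.5]{GN2} generate $\Tr(\ASBim_n)^{\Kar}$. By Theorem \ref{thm:k}(b), Thomason's theorem and \cite[Theorem 1.4]{GN2}, that conjecture is now equivalent to the statement that their classes span $(K_n)_q$.

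\subsection{Comparison with other work}

The functor $\Phi$ is built in three steps. The first identifies $\CK(\oASBim_n)$ with coherent sheaves on the Steinberg stack. This is a graded form of Bezrukavnikov's equivalence \cite{Bez}, and the method of restricting to a Kostant slice is that of \cite{Dodd,BR2}. We include a proof because we need the precise graded monoidal statement. The second step is the theorem of Ben-Zvi, Nadler and Preygel \cite{BNP} on traces of convolution categories. It leads to commuting pairs in $GL_n\times\mathfrak{gl}_n$, the setting of \cite{BLM}. The third step is linear Koszul duality \cite{MR}, which trades the group variable for the nilpotent matrix $Y$.

The same exchange of variables underlies the Chern functor of Oblomkov and Rozansky \cite{OR1}, who computed the analogue of \eqref{eqn:values} in their matrix factorization model \cite{OR2}. Over a field of rational functions, the cocenter of the affine Hecke algebra was related to the elliptic Hall algebra in \cite{CLLSS}, building on \cite{MS}. For the finite Hecke category see \cite{GHW,HL}, and for the constructible affine cocenter see \cite{LNY}.

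\section{Commuting stacks and Koszul duality}
\label{sec:koszul}

\subsection{Flag commuting stacks}

All modules are dg and equivariant, and all functors are derived. Let $B\subset G$ be the upper triangular subgroup, with diagonal characters $z_1,\dots,z_n$, and let $\fn\subset\fb\subset\fg$ be the usual Lie algebras. We write $\Ind$ for induction from $B$ to $G$. Our algebras live in even $q$-degrees, so each category of $q$-graded modules is the direct sum of its even part and the $q$-shift of that part.

For $c\subset\{1,\dots,n-1\}$, define the $B$-stable subspaces:
$$
\fb_c=\{X\in\fb: X_{ii}=X_{i+1,i+1}\ \text{for } i\in c\},\qquad \fh_c=\fb\oplus\bigoplus_{i\in c}\C e_{i+1,i}
$$
The orthogonal of $\fh_c$ under the trace form is $\fh_c^\perp=\{\xi\in\fn:\xi_{i,i+1}=0\text{ for }i\in c\}$. Note that $[\fb_c,\fn]\subset\fh_c^\perp$ and $[\fb_c,\fh_c]\subset\fb$. Constraining the three matrices to subspaces gives a quotient dg algebra:
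$$
F_c=\C[X\in\fb_c,\ Y\in\fn,\ \xi\in\fh_c^\perp]
$$
When there is one block, $\Spec F_c/B$ is the stack $\mathrm{FComm}_n^\bullet$ of \cite{GN1}. In general it is the base change of $\prod_i\mathrm{FComm}_{n_i}^\bullet$ to the stack of block triangular commuting pairs. Therefore:
\begin{equation}
\label{eqn:e}
\CE_{\dd,c}=\Ind(z^{\dd}F_c)
\end{equation}

Let $\Comm_n^\circ\subset\Comm_n$ be the open substack where $1+X$ is invertible, with the action of $\C^*$ that scales only $Y$. Define $\sC_n^{\nil,\circ}\subset D^b_{\C^*}(\Coh(\Comm_n^\circ))$ by the same support condition as before.

\begin{proposition}
\label{prop:generation}
The objects $\CE_{\dd,\emptyset}$ thickly generate $\sC_n^{\nil}$, and their restrictions thickly generate $\sC_n^{\nil,\circ}$.
\end{proposition}

\begin{proof}
We use the following result of Arinkin and Gaitsgory \cite[Theorem 7.8.2, Proposition 8.4.19]{AG}. Let $f:W\to W'$ be a proper schematic map of quasi-smooth quotient stacks. Let $\mathcal{Y}\subset\Sing(W')$ be the image of the kernel of $\Sing(f):\Sing(W')\times_{W'}W\to\Sing(W)$. Then $f_*\mathrm{QCoh}(W)$ generates $\mathrm{IndCoh}_{\mathcal{Y}}(W')$ under colimits. Direct images of perfect complexes are compact, so they thickly generate the coherent complexes with singular support in $\mathcal{Y}$.

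Apply this to $\Spec F_\emptyset/B\to\Comm_n$, divided by $\torus$. A point of $\Sing(\Comm_n)$ is a commuting triple $(X,Y,Z)$, and $\Sing(f)$ sends $Z$ to $Z\bmod\fb$. Commuting matrices preserve a common flag, so $\mathcal{Y}$ consists of all triples with $Y$ nilpotent. Perfect complexes on the source are thickly generated by the $z^{\dd}F_\emptyset$. This proves the first claim, and the same argument over $\Comm_n^\circ$ proves the second.
\end{proof}

\subsection{Koszul duality}

Consider a second copy of the commuting algebra, and its localization:
$$
\Lambda=\C[X,Z,\epsilon],\quad d\epsilon=[X,Z],\qquad\qquad\Lambda^\circ=\Lambda[\det(1+Z)^{-1}]
$$
The first is bigraded by the degrees in $X$ and $Z$. The second keeps only the degree in $X$, which we record by $q^2$. Let $\sL$ and $\sL^\circ$ be the categories of coherent $G$-equivariant modules over them, bigraded and $q$-graded respectively. Let $j:\sL\to\sL^\circ$ forget the $Z$-degree and localize. With $g=1+Z$, the stack $\Spec\Lambda^\circ/G$ is the derived loop space of $\fg/G$.

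The element $\theta=\tr(Y\epsilon)+\tr(\xi Z)$ of $\Lambda\otimes_{\C[X]}A$ has homological degree $1$. It is closed, because $\tr(Y[X,Z])=-\tr([X,Y]Z)$. For a bounded below module $N$, define the $A$-module:
$$
\kappa(N)=\big(N\otimes_{\C[X]}A,\ d+\theta\big)
$$
This is the complex of maps to $N$ from the Koszul--Tate resolution of $\C[X]=\Lambda/(Z,\epsilon)$. Thus:
\begin{equation}
\label{eqn:rhom}
\kappa(N)\cong\RHom_\Lambda(\C[X],N)
\end{equation}
In particular $\kappa$ preserves quasi-isomorphisms, and it is unaffected by inverting $\det(1+Z)$. It also commutes with $\Ind$, by the projection formula. We use four versions of it.
\begin{itemize}
\item The functor $\kappa:\sL^\circ\to D(A)$ itself.
\item For $N\in\sL$, the module $\kappa(N)$ is bigraded, with $Y$ and $\xi$ in bidegrees $(-1,-1)$ and $(0,-1)$. Move its component of homological degree $h$ and bidegree $(a,b)$ to homological degree $h+2b$ and weight $q_1^{a-b}q_2^{-b}$. This gives a $\torus$-equivariant complex $\kappa_1(N)$ on $\Comm_n$, and:
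\begin{equation}
\label{eqn:square}
\kappa\circ j\cong\col\circ\,\kappa_1
\end{equation}
\item Exchanging the roles of $X$ and $Z$ in the definition of $\kappa_1$ gives a functor $\kappa_2$.
\item The functor $\kappa_2$ is $\C[Z]$-linear, and its homological regrading involves only the $X$-degree. The same formula therefore defines a functor $\kappa_2^\circ$ from the even part of $\sL^\circ$ to $\C^*$-equivariant complexes on $\Comm_n^\circ$. Moreover, $\kappa_2^\circ(jN)$ is the restriction of $\kappa_2(N)$.
\end{itemize}

The next lemma is an instance of the principle that Koszul duality is a completion, see \cite{DGI}.

\begin{lemma}
\label{lem:completion}
(a) The functors $\kappa_1,\kappa_2,\kappa_2^\circ$ are fully faithful.

(b) For $N,N'\in\sL^\circ$, the $\C[G]^G$-module $\Hom(N,N')$ is finitely generated, and $\kappa$ identifies its $I$-adic completion with $\Hom(\kappa N,\kappa N')$.
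\end{lemma}

\begin{proof}
We use the notation of $\kappa$, but the argument up to \eqref{eqn:limit} applies to all four functors. Let $\fm\subset\C[Z]$ be the ideal of the origin. Since $\kappa(\C[X])=A$, formula \eqref{eqn:rhom} shows that:
$$
\RHom(P,N')\longrightarrow\RHom(\kappa P,\kappa N')
$$
is an isomorphism when $P$ is the tensor product of $\C[X]$ with a finite dimensional graded representation of $G$. The ring $\C[X]$ is regular, so these $P$ thickly generate all coherent modules with $\fm$-torsion cohomology. In particular, we may take $P=P_k=\RHom_{\C[Z]}(\C[Z]/\fm^k,N)$.

The $P_k$ are uniformly bounded, and their colimit is the local cohomology of $N$ along $\fm$. Since $\C[X]$ is $\fm$-torsion, \eqref{eqn:rhom} gives $\kappa N=\varinjlim\kappa P_k$. Hence:
$$
\RHom(\kappa N,\kappa N')=\operatorname{holim}_k\Big(\RHom_\Lambda(N,N')\otimes_{\C[Z]}\C[Z]/\fm^k\Big)^{\mathrm{inv}}
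$$
Here the inner $\RHom$ is not equivariant, and ``inv'' denotes $G$-invariants of weight zero. The modules $\Ext^i_\Lambda(N,N')$ are finitely generated over a Noetherian ring flat over $\C[Z]$. By the Artin--Rees lemma, their higher Tor groups with $\C[Z]/\fm^k$ form pro-zero systems. Writing $M=\Ext^0_\Lambda(N,N')$, we obtain:
\begin{equation}
\label{eqn:limit}
\Hom(\kappa N,\kappa N')=\varprojlim_k\ M^{\mathrm{inv}}/(\fm^kM)^{\mathrm{inv}},\qquad\text{while}\qquad\Hom(N,N')=M^{\mathrm{inv}}
\end{equation}

In the three cases of (a), one of the gradings is bounded below on $M$ and positive on $\fm$. So $(\fm^kM)^{\mathrm{inv}}=0$ for large $k$.

In case (b), the weight zero part $M_0$ is a finitely generated equivariant $\C[G]$-module, and $\fm$ generates the ideal of the identity in $\C[G]$. By Hilbert's theorem, $M_0^G$ is finitely generated over $\C[G]^G$. For the same reason, $\bigoplus_k(\fm^kM_0)^G$ is a finitely generated module over the finitely generated algebra $\bigoplus_k(\fm^k\C[G])^G$. The filtration by the $(\fm^kM_0)^G$ is therefore cofinal with the $I$-adic one.
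\end{proof}

\subsection{Hessenberg matrices}

We now compute the Koszul duals of the objects:
$$
N_{\dd,c}=\Ind\Big(z^{\dd}\prod_{i\in c}\frac{z_i}{z_{i+1}}\cdot\Lambda_c\Big)\in\sL,\qquad\Lambda_c=\C[X\in\fb_c,\ Z\in\fh_c,\ \epsilon\in\fb]
$$
For one block, $\Spec\Lambda_c/B$ is a variant of the eccentric commuting stack of \cite[\S2.3]{GN2}.

\begin{lemma}
\label{lem:hessenberg}
We have $\kappa_1(N_{\dd,c})\cong\CE_{\dd,c}$ up to a shift and a character of $\torus$, and:
$$
\kappa(jN_{\dd,c})\cong q^{n(n+1)}\col(\CE_{\dd,c})[-|c|]
$$
\end{lemma}

\begin{proof}
We have $\kappa(\Lambda_c)=\C[X\in\fb_c,\ Z\in\fh_c,\ \epsilon\in\fb,\ Y\in\fg,\ \xi\in\fg]$, with differential $d+\theta$. Let $\epsilon^{\topp}$ be the product of the $\epsilon_{ik}$ with $i\le k$. Let $\xi^{\topp}$ be the product of the $\xi_{ki}$ with $e_{ik}\in\fh_c$.

The monomials not divisible by $\epsilon^{\topp}$, together with the multiples of the $Y_{ki}$ for $i\le k$, span a $B$-stable dg $A$-submodule. The quotient is:
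$$
M=\epsilon^{\topp}\cdot\C[X\in\fb_c,\ Z\in\fh_c,\ Y\in\fn,\ \xi\in\fg]\qquad\text{with differential}\quad[X,Y]\partial_\xi+\tr(\xi Z)
$$
The degree in $\epsilon$ is bounded, and the only term of $d+\theta$ that raises it is $\tr(Y\epsilon)$. This term is the Koszul differential of the regular sequence $(Y_{ki})_{i\le k}$. Filtering by the degree in $\epsilon$ shows that $\kappa(\Lambda_c)\to M$ is a quasi-isomorphism.

In $M$ we have $[X,Y]\in\fh_c^\perp$, so $[X,Y]\partial_\xi$ kills each factor of $\xi^{\topp}$. Also $\tr(\xi Z)\xi^{\topp}=0$. Hence the multiples of $\epsilon^{\topp}\xi^{\topp}$ that do not involve $Z$ form a $B$-stable dg $A$-submodule, isomorphic to $\epsilon^{\topp}\xi^{\topp}F_c$. The degree in $\xi$ is bounded, and it is raised only by $\tr(\xi Z)$, the Koszul differential of the coordinates on $\fh_c$. So this submodule is quasi-isomorphic to $M$.

Both maps respect the bigrading. The element $\epsilon^{\topp}\xi^{\topp}$ has homological degree $\dim\fh_c-\dim\fb=|c|$, weight $q^{2\dim\fb}=q^{n(n+1)}$ and $B$-character $\prod_{i\in c}z_{i+1}/z_i$. It remains to apply $\Ind$ and use \eqref{eqn:e}.
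\end{proof}

Let $\sP\subset\sL$ and $\sP^\circ\subset\sL^\circ$ be the subcategories thickly generated by the $N_{\dd,\emptyset}$ and by the $jN_{\dd,\emptyset}$, respectively. We will use Thomason's theorem \cite[Theorem 2.1]{Thomason} in the following form. If a triangulated subcategory thickly generates a triangulated category, then its Grothendieck group embeds in that of the ambient category. An object belongs to it, up to isomorphism, if and only if its class lies in this subgroup.

\begin{proposition}
\label{prop:p}
(a) The functor $\kappa_1$ gives an equivalence $\sP\cong\sC_n^{\nil}$, and $N_{\dd,c}\in\sP$ for all $c$.

(b) The classes of objects of $j(\sP)$ span $G(\sP^\circ)$ over $\Z[q^{\pm1}]$, and $j(\sP)$ generates $\sP^\circ$.
\end{proposition}

\begin{proof}
The equivalence follows from Lemmas \ref{lem:completion}(a) and \ref{lem:hessenberg} and Proposition \ref{prop:generation}. Since $\kappa_1$ is fully faithful on all of $\sL$ and $\kappa_1(N_{\dd,c})\in\sC_n^{\nil}$, we get $N_{\dd,c}\in\sP$.

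The algebra $\Lambda_\emptyset$ is symmetric in $X$ and $Z$. By the same argument, $\kappa_2$ identifies $\sP$ with $\sC_n^{\nil}$, and $\kappa_2^\circ$ identifies the even part of $\sP^\circ$ with $\sC_n^{\nil,\circ}$. Under these equivalences, $j$ becomes restriction to a subtorus followed by restriction to an open substack. By d\'evissage, the Grothendieck groups involved are those of equivariant coherent sheaves on varieties, and both restrictions are surjective on such groups (see \eqref{eqn:specialize} for the first). The last claim follows from Thomason's theorem.
\end{proof}

\section{The affine Hecke category and the Steinberg stack}
\label{sec:steinberg}

\subsection{Kernels}

Consider the Steinberg stack:
$$
\St=\fb/B\times_{\fg/G}\fb/B=\big\{(X,g,X')\in\fb\times G\times\fb:Xg=gX'\big\}\big/B\times B
$$
Write $x_i,x_i'$ for the diagonal entries of $X,X'$. For $w\in S_n$, the locus $\St_w$ where $g\in BwB$ is isomorphic to $(\fb\cap w\fb w^{-1})/(B\cap wBw^{-1})$, and $x_i'=x_{w(i)}$ on it. Each $\St_w$ is irreducible of the expected dimension $0$, so $\St$ is a classical complete intersection. It is reduced, being generically \'etale over $\fg/G$. Let $\Gamma_w$ be the closure of $\St_w$.

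Let $\CH=D^b_{\C^*}(\Coh(\St))$, where $X$ and $X'$ have weight $q^2$. It is monoidal under convolution, which we write as juxtaposition, and $\one=\CO_{\Gamma_1}$. Put $\CL_i=z_i\CO_{\Gamma_1}$.

\begin{lemma}
\label{lem:equations}
Inside the smooth stack where $g\in\fh_c$ and $x_i'=x_{i+1}$ for $i\in c$, the entries of $Xg-gX'$ on and above the diagonal form a regular sequence which cuts out $\Gamma_{s_c}$.
\end{lemma}

\begin{proof}
If $g\in\fh_c$, the only other entries that can be nonzero are $g_{i+1,i}(x_{i+1}-x_i')$ for $i\in c$, and these vanish on our stack. So the zero locus is a closed substack of $\St$, of expected dimension $0$. We have $\fh_c\cap G=\bigsqcup_{c'\subset c}Bs_{c'}B$, where $c'$ records the nonzero subdiagonal entries. The zero locus contains $\St_{s_c}$. If $i\in c\setminus c'$, then $s_{c'}(i)\le i$, so the equation $x_i'=x_{i+1}$ is nontrivial on $\St_{s_{c'}}$. All the other strata of the zero locus thus have negative dimension. It is therefore an irreducible, generically reduced complete intersection, hence reduced.
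\end{proof}

Let $\CB_i$ be the structure sheaf of $\Gamma_1\cup\Gamma_{s_i}$. By the computation above, this stack is the hypersurface $g_{i+1,i}(x_{i+1}-x_i')=0$ in a complete intersection, and the two factors cut out its two components. Put:
$$
\CT_i=q^{-1}\CL_{i+1}^{-1}\,\CO_{\Gamma_{s_i}}\,\CL_i
$$
Bezrukavnikov and Riche prove the following in \cite[\S1.3, \S1.5, \S2]{BR}:
\begin{equation}
\label{eqn:br}
\CT_i^{-1}\cong q^{-1}\CO_{\Gamma_{s_i}},\qquad\CO_{\Gamma_{s_{i_1}}}\cdots\CO_{\Gamma_{s_{i_k}}}\cong\CO_{\Gamma_w}\quad\text{if }w=s_{i_1}\cdots s_{i_k}\text{ is reduced}
\end{equation}
They work on the square of the Grothendieck resolution. These are isomorphisms between sheaves, so they also hold on $\St$. The two factors of the hypersurface now give exact triangles:
\begin{equation}
\label{eqn:triangles}
q^2\one\to\CB_i\to q\CT_i^{-1},\qquad\qquad q\CT_i\to\CB_i\to\one
\end{equation}

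The characters $z_iz_{i+1}$ and $z_k$, $k\ne i,i+1$, extend to the minimal parabolic subgroup, so $\CL_i\CL_{i+1}$ and these $\CL_k$ commute with $\CT_i$. By definition and \eqref{eqn:br}, we also have $\CL_{i+1}\cong\CT_i^{-1}\CL_i\CT_i^{-1}$. The $\CT_i$ and $\CL_i$ thus satisfy the same extended affine braid relations as the $T_i$ and $Y_i$. The object corresponding to $\Omega$ is $\bOm=\CL_1\CT_1^{-1}\cdots\CT_{n-1}^{-1}$. For $v\in\tS$, let $\CT_v$ be the object attached to the positive braid lift of $v$. We define $\CT_c$ and $\CL^{\dd}$ as before.

\subsection{Closing Coxeter braids}

Setting $X=X'$ and $g=1+Z$ gives a correspondence:
$$
\St\xleftarrow{\ a\ }\Spec\big(\Lambda^\circ\otimes_{\C[X]}\C[\fb]\big)/B\xrightarrow{\ \pi\ }\Spec\Lambda^\circ/G
$$
The map $a$ is a base change of the diagonal of the smooth stack $\fb/B$. That stack has dimension $0$, and its canonical bundle is trivial of weight $q^{n(n+1)}$. Define:
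$$
\ch=\pi_*a^!=q^{-n(n+1)}\pi_*a^*:\CH\longrightarrow\sL^\circ
$$

\begin{proposition}
\label{prop:coxeter}
We have $\ch(\CL^{\dd}\CT_c)\cong q^{-n(n+1)-|c|}jN_{\dd,c}$, and hence:
$$
\kappa\ch(\CL^{\dd}\CT_c)\cong q^{-|c|}\col(\CE_{\dd,c})[-|c|]
$$
\end{proposition}

\begin{proof}
For $k<i$, the object $\CL_{i+1}$ commutes with $\CO_{\Gamma_{s_k}}$, and $\CL_k$ commutes with $\CO_{\Gamma_{s_i}}$. So \eqref{eqn:br} gives:
$$
\CT_c\cong q^{-|c|}\Big(\prod_{i\in c}\CL_{i+1}^{-1}\Big)\CO_{\Gamma_{s_c}}\Big(\prod_{i\in c}\CL_i\Big)
$$
Replace $\CO_{\Gamma_{s_c}}$ by the Koszul complex of Lemma \ref{lem:equations}. The subspace $\{x_i'=x_{i+1},\ i\in c\}$ of $\fb\times\fb$ meets the diagonal transversally in $\fb_c$. Hence $a^*\CO_{\Gamma_{s_c}}=\Lambda_c[\det(1+Z)^{-1}]$. This gives the first formula, and Lemma \ref{lem:hessenberg} gives the second.
\end{proof}

\subsection{A vanishing theorem}

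Write $\Hom^\bullet$ for the sum of the morphism spaces over all homological and grading shifts.

\begin{proposition}
\label{prop:vanishing}
We have $\Hom^\bullet(\one,\one)=R$, placed in homological degree $0$. For all $v\ne1$ in $\tS$ we have $\Hom^\bullet(\one,\CT_v^{-1})=0$.
\end{proposition}

\begin{proof}
Put $\tau(M)=\Hom^\bullet(\one,M)$. If $N$ is invertible, then:
$$
\tau(NM)\cong\Hom^\bullet(N^{-1},M)\cong\tau(MN)
$$
The closed embedding $\Gamma_1\to\St$ is the composite of $a$ with the section $Z=0$. By \eqref{eqn:rhom}, $\tau(M)$ is thus the cohomology of $(\kappa\ch M)^G$. By Proposition \ref{prop:coxeter}, $\tau(\CL^{\dd}\CT_c)$ is, up to regrading, the $B$-cohomology of $z^{\dd}F_c$. It is computed by the torus invariants in $z^{\dd}F_c\otimes\bigwedge\fn^*$. The generators of $F_c\otimes\bigwedge\fn^*$ are the $x_i$, of weight $1$, and variables of weights $z_k/z_i$ with $i<k$. This gives $\tau(\one)=R$. It also shows that $\tau(\CL^{\dd}\CT_c)=0$ if some partial sum $d_1+\dots+d_k$ is negative.

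We extend this vanishing using the reduction of \cite[Lemma 4.2]{GN1}. Let $S_{[k]}\subset S_n$ be generated by the $s_i$ with $i\ge k$. Let $\CH_k$ be generated by all products of the $\CT_i^{\pm1}$ and $\CL_i^{\pm1}$ with $i\ge k$. By \eqref{eqn:triangles}, each of $\CT_i^{\pm1}$ lies in the category generated by the other and $\one$. We may therefore move all the $\CL_i$ to one side and reduce the remaining braid, as in \cite[Proposition 3.15, Lemma 4.1]{GN1}. This shows that $\CH_k$ is generated by the $\CT_w\CL_k^{d_k}\cdots\CL_n^{d_n}$ with $w\in S_{[k]}$. Each such $w$ has a length-additive factorization $w=\alpha s_k^e\beta$ with $e\in\{0,1\}$ and $\alpha,\beta\in S_{[k+1]}$.

\smallskip
\noindent\emph{Claim.} If $\dd\in\Z^k$ has a negative partial sum, $c\subset\{1,\dots,\min(k,n-1)\}$ and $M\in\CH_{k+1}$, then $\tau(\CL^{\dd}\CT_cM)=0$.
\smallskip

For $k=n$ this was proved above, and we argue by descending induction. We may assume that $M=\CT_\alpha\CT_{k+1}^eM'\CL_{k+1}^d$, with $\alpha\in S_{[k+2]}$ and $M'\in\CH_{k+2}$. The factor $\CT_\alpha$ commutes with $\CL^{\dd}\CT_c$ and with $\CL_{k+1}$. Cyclic permutation then gives:
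$$
\tau(\CL^{\dd}\CT_cM)\cong\tau\big(\CL^{(\dd,d)}\,\CT_c\CT_{k+1}^e\,M'\CT_\alpha\big)
$$
which vanishes by the claim for $k+1$.

Now let $v\ne1$. It lies in the $S_n$-double coset of a translation by $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$. If $\sum\lambda_i\ne0$, the center of $G$ acts on $\CT_v^{-1}$ by a nontrivial character, and we are done.

Suppose that $\sum\lambda_i=0$ and $\lambda\ne0$, so that $\lambda_1>0$. The object $\CL^\lambda$ is the positive lift of this translation \cite[Lemma 3.2]{GN1}. Positive lifts of elements of one double coset differ by finite braids on the two sides, since they all factor through the lift of the shortest element. So $\CT_v^{-1}$ is conjugate to the product of $\CL^{-\lambda}$ with a finite braid. It suffices to treat $\CL^{-\lambda}\CT_\alpha\CT_1^e\CT_\beta$ with $\alpha,\beta\in S_{[2]}$. This is conjugate to $\CL_1^{-\lambda_1}\CT_1^eM$ with $M\in\CH_2$, and the claim applies.

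Finally, suppose that $\lambda=0$. Then $v=\alpha s_k\beta$ for some $k$, with $\alpha,\beta\in S_{[k+1]}$ and lengths adding. Since $\CT_k^{-1}\cong\CL_{k+1}\CT_k\CL_k^{-1}$, the object $\CT_v^{-1}$ is conjugate to $\CL_k^{-1}\CT_kM$ with $M\in\CH_{k+1}$. The claim applies again.
\end{proof}

\subsection{Comparison with Soergel bimodules}

\begin{theorem}
\label{thm:steinberg}
There is a graded monoidal equivalence of stable $\infty$-categories $\CK(\oASBim_n)\cong\CH$ which sends $T_i\mapsto\CT_i$ and $Y_i\mapsto\CL_i$.
\end{theorem}

\begin{proof}
We compare both sides with a category of the kind introduced by Abe \cite{Abe}. Let $Q$ be the fraction field of $R$. An object of $\Bim$ is a graded $R$-bimodule $M$, free of finite rank on the left, together with a decomposition:
$$
Q\otimes_RM=\bigoplus_{v\in\tS}M_v,\qquad mf=v(f)m\quad\text{for }m\in M_v,\ f\in R
$$
Here $\tS$ acts on $R$ through $S_n$, and morphisms must preserve the decompositions. The category is monoidal, with the labels $v$ multiplying. Let $R_v$ be the rank one object with label $v$ and generator in degree $0$.

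\smallskip
\noindent\emph{Step 1: Soergel bimodules.} After localizing $\tR$ at the prime $(\delta)$, the bimodules $B_i$ and $\Omega^{\pm1}$ become direct sums of copies of the base ring with right action twisted by elements of $\tS$. The same then holds for every object $M$ of $\ASBim_n$. The decomposition by $v\in\tS$ is canonical, since $\tS$ acts faithfully on $\tR$. Thus $M\mapsto M/\delta M$ is a monoidal functor $\oASBim_n\to\Bim$. It is faithful, because a bimodule map that vanishes modulo $\delta$ is divisible by $\delta$.

\smallskip
\noindent\emph{Step 2: the Kostant slice.} Let $V=R^{S_n}[u]/\prod_i(u-x_i)$, with $\deg u=2$ and generator in degree $1-n$. Multiplication by $u$ defines a smooth $\C^*$-equivariant map $\Spec R^{S_n}\to\fg/G$. The base change of $\fb/B$ is $\Spec R$, with universal flag $V_i=\prod_{k>i}(u-x_k)\cdot(R\otimes_{R^{S_n}}V)$. Pullback gives a t-exact monoidal functor $\rho$ from $\CH$ to complexes of graded $R\otimes_{R^{S_n}}R$-modules.

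The module $Q\otimes_R\rho(M)$ decomposes according to the twist $w\in S_n$ of the right action. It also decomposes according to the weights $\dd\in\Z^n$ of the centralizer of $u$, which is the torus scaling the $n$ eigenlines over $Q$. These labels multiply as in $\Z^n\rtimes S_n=\tS$. So $\rho$ is a monoidal functor to $\Bim$ on iterated extensions of $q$-shifts of braids, and it sends such extensions to short exact sequences.

We have $\rho(\CT_i^{\pm1})=q^{\pm1}R_{s_i}$ and $\rho(\CB_i)=R\otimes_{R^{s_i}}R=B_i/\delta B_i$. The module $\rho(\CL_i)=V_i/V_{i-1}$ is generated in degree $n+1-2i$, and its label is the $i$-th basic translation. It follows that $\rho(\bOm)=R_\omega=\Omega/\delta\Omega$.

\smallskip
\noindent\emph{Step 3: morphisms in $\CH$.} Call an object \emph{flagged} if it is an iterated extension of objects $q^k\CT_v^{-1}$, without homological shifts. If $s_iv>v$, then $\CT_v^{-1}\CT_i^{-1}\cong\CT_{s_iv}^{-1}$. Otherwise $\CT_v^{-1}\CT_i\cong\CT_{s_iv}^{-1}$. Using the appropriate triangle in \eqref{eqn:triangles}, we see that flagged objects are stable under right multiplication by $\CB_i$. The object $\CB_i$ is dualizable, being an extension of invertible objects. Dualizing \eqref{eqn:triangles} gives the same stability for $\CB_i^\vee$, and it is clear for $\bOm^{\pm1}$.

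For flagged $M$, we claim that $\Hom^\bullet(\one,M)$ is concentrated in homological degree $0$ and that $\rho$ maps it isomorphically to $\Hom^\bullet_{\Bim}(R,\rho M)$. For $M=\CT_v^{-1}$ this is Proposition \ref{prop:vanishing}. For an extension, the first functor gives a short exact sequence and the second a left exact one, so the claim follows by a diagram chase. The argument also shows that $\Hom^\bullet(\one,M)$ is free over $R$, and that its graded rank counts the pieces with $v=1$.

Let $M,M'$ be products of the $\CB_i$ and $\bOm^{\pm1}$. Then $M'M^\vee$ is flagged. Hence $\Hom^\bullet(M,M')$ is concentrated in homological degree $0$, and $\rho$ is fully faithful on such products.

\smallskip
\noindent\emph{Step 4: morphisms of Soergel bimodules.} Let $M$ be a product of the $B_i$ and $\Omega^{\pm1}$. Expand its class in the basis $\{T_v^{-1}\}$ of $\AH_n$, using $[B_i]=q^2+qT_i^{-1}=1+qT_i$. Soergel's Hom formula \cite{Soergel}, which holds for our realization by \cite{Abe}, says that $\Hom^\bullet(\one,M)$ is free over $\tR$ with graded rank equal to the coefficient of $1$. By Step 3, this is also the graded rank of $\Hom_{\Bim}^\bullet(R,M/\delta M)$ over $R$. The injection of Step 1 is therefore bijective on maps out of $\one$. By duality, $\oASBim_n\to\Bim$ is fully faithful.

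\smallskip
\noindent\emph{Step 5: conclusion.} By Steps 2--4, products of generators on the two sides form equivalent monoidal categories. On the side of $\CH$ the morphism complexes are concentrated in degree $0$, so this is automatically an equivalence of monoidal $\infty$-categories. It extends to sums, summands and cones, giving a fully faithful monoidal functor $\CK(\oASBim_n)\to\CH$. The map $B_i\to\one$ goes to the restriction map $\CB_i\to\one$, so $T_i\mapsto\CT_i$. Since $\Omega\mapsto\bOm$, we get $Y_i\mapsto\CL_i$.

By \eqref{eqn:br}, the image contains all $\CL^{\dd}\CO_{\Gamma_w}$. The stack $\St_w$ is the quotient of a vector space, contracted by $\C^*$, by a connected solvable group. Its derived category is thus generated by the line bundles $z^{\dd}\CO_{\St_w}$. Induction on the Bruhat strata in the support shows that the functor is essentially surjective.
\end{proof}

\section{Trace of the affine Hecke category: The functor}
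\label{sec:functor}

\subsection{The loop space}

The trace theorem of \cite[\S1.2]{BNP} is the following. Let $W\to W'$ be a proper, surjective, quasi-smooth map of smooth perfect stacks, and let $LW'$ be the derived loop space of $W'$. Then pull-push along:
$$
W\times_{W'}W\longleftarrow W\times_{W'}LW'\longrightarrow LW'
$$
induces a fully faithful functor from the cocenter of $D^b(\Coh(W\times_{W'}W))$ to $D^b(\Coh(LW'))$. We will not need their description of its image.

\begin{proposition}
\label{prop:loop}
The functor $\ch$ induces an equivalence $\Tr(\oASBim_n)^{\Kar}\cong\sP^\circ$.
\end{proposition}

\begin{proof}
Apply the theorem to $\fb/B\to\fg/G$. The functor of \cite{BNP} comes from an augmented simplicial diagram of fiber products of this map. The diagram is $\C^*$-equivariant, so it also defines a functor from the graded cocenter of $\CH$ to $\sL^\circ$, which extends $\ch$ after a shift of the grading. On both sides, graded morphism spaces are the weight components of ungraded ones. The graded functor is therefore fully faithful as well.

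By Theorem \ref{thm:steinberg}, its source is $\Tr(\oASBim_n)^{\Kar}$, which is thickly generated by the $E_{\dd,c}$. By Proposition \ref{prop:coxeter}, its image is thickly generated by the $jN_{\dd,c}$. This is $\sP^\circ$, by Proposition \ref{prop:p}(a).
\end{proof}

\subsection{The loop parameter}

\begin{lemma}
\label{lem:delta}
The functor $\Tr(\ASBim_n)^{\Kar}\to\Tr(\oASBim_n)^{\Kar}$ induces an isomorphism of Grothendieck groups, and its image generates the target.
\end{lemma}

\begin{proof}
Morphisms between traces of Soergel bimodules are computed by bar complexes concentrated in non-positive homological degrees. Their cohomology in degree $0$ gives the underived horizontal trace \cite{GHW}. We use Bondarko's theorem \cite[\S4.3, \S5.2, \S5.3]{Bondarko}: if an idempotent complete triangulated category is thickly generated by an additive subcategory without positive Ext groups, then its Grothendieck group is the split Grothendieck group of the idempotent completion of that subcategory.

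The underived trace of $\oASBim_n$ is the underived trace of $\ASBim_n$ modulo $\delta$. In the latter, the graded endomorphism ring of $\Tr(M)$ is spanned by the spaces $\Hom^\bullet(PM,MP)$, with $P$ indecomposable. By Soergel's conjecture \cite{EW}, the classes of the suitably shifted $P$ form the Kazhdan--Lusztig basis. So maps between them have non-negative degrees, and $PM$, $MP$ are sums of such objects with shifts bounded in terms of $M$ alone. The graded endomorphism ring is therefore bounded below.

Consequently, the degree $0$ endomorphisms divisible by $\delta$ form a nilpotent ideal. Idempotents and isomorphisms lift modulo such ideals, so the two idempotent completions have the same isomorphism classes of objects. This proves the first claim. The image thickly generates the target, so the second claim follows from Thomason's theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:functor} and \ref{thm:morphisms}]
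Let $\overline{\Phi}$ be the equivalence of Proposition \ref{prop:loop} followed by $\kappa$. Let $\Phi$ be its composite with the functor of Lemma \ref{lem:delta}. By \eqref{eqn:square} and Proposition \ref{prop:p}(a), the objects of $\kappa j(\sP)$ are exactly those of $\col(\sC_n^{\nil})$, up to isomorphism. This proves Theorem \ref{thm:morphisms}(a). Since $j(\sP)$ generates $\sP^\circ$, it also shows that $\overline{\Phi}$ takes values in $\sD_n$. Theorem \ref{thm:morphisms}(b) is Lemma \ref{lem:completion}(b). Formula \eqref{eqn:values} is Proposition \ref{prop:coxeter}, and the image of $\Phi$ generates $\sD_n$ by Lemma \ref{lem:delta}.
\end{proof}

\begin{remark}
\label{rem:sharp}
The functor $\Phi$ kills $\delta$, but $\delta$ is a nonzero endomorphism of $\Tr(\one)$. Indeed, taking traces of bimodule endomorphisms as maps of free left $\tR$-modules defines a linear map $H^0\mathrm{End}(\Tr(\one))\to\tR$ which sends $\delta$ to $\delta$. (Thus \cite[Lemma 3.19]{GN1} should be read modulo $\delta$ when the Newton point is zero. We do not use that lemma.) The completion is also visible: for $n=1$, the map induced by $\overline{\Phi}$ on degree $0$ endomorphisms of $\Tr(\one)$ is $\C[g^{\pm1}]\to\C[[g-1]]$.
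\end{remark}

\section{Trace of the affine Hecke category: Grothendieck groups}
\label{sec:k}

\subsection{The Euler characteristic}

We use three known results.
\begin{itemize}
\item[(i)] $K_n$ is free over $\Z[q_1^{\pm1},q_2^{\pm1}]$ (\cite{Integral}, see \cite[\S1.2]{GN2}).
\item[(ii)] Call the multiset $\{(|\dd^1|,n_1),\dots,(|\dd^r|,n_r)\}$ the \emph{type} of $(\dd,c)$, where $|\dd^i|$ is the sum of the entries. Then $\CA$ has a basis consisting of classes $[\CE_{\dd,c}]$, one for each type (\cite[\S2.5]{GN1}, based on \cite{W}).
\item[(iii)] $\Tr(\AH_n)$ is free over $\Z[q^{\pm1}]$ \cite{HN}, and is spanned by the classes $[E_{\dd,c}]$ (proof of \cite[Theorem 1.14]{GN1}). Modulo $q-1$, it has a basis of conjugacy classes in $\tS$, and these are classified by types \cite[Lemma 3.6]{GN1}.
\end{itemize}

Let $V$ be a variety with an action of $G\times\torus$, and let $H\subset\torus$ be the kernel of a nontrivial character $t$. The localization sequence for $V\times(\mathbb{A}^1\setminus0)\subset V\times\mathbb{A}^1$, with weight $t$ on $\mathbb{A}^1$, gives the following for the Grothendieck groups of equivariant coherent sheaves:
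\begin{equation}
\label{eqn:specialize}
K_{G\times H}(V)=K_{G\times\torus}(V)/(1-t)
\end{equation}
Taking $t=q_1q_2$, we see that $(K_n)_q$ is the Grothendieck group of $q$-graded $G$-equivariant coherent sheaves on the semi-nilpotent commuting variety. By (i), it is free over $\Z[q^{\pm1}]$.

The total cohomology of any $N\in\sD_n$ is a finitely generated $\C[X,Y]/([X,Y])$-module supported on that variety. Indeed, this holds for the generators and is preserved by cones. An exact triangle gives a six-term periodic exact sequence, so we obtain a homomorphism:
$$
\chi:G(\sD_n)\to(K_n)_q,\qquad\chi(N)=[H^{\mathrm{even}}(N)]-[H^{\mathrm{odd}}(N)]
$$
Collapse preserves parity, so $\chi(\col M)$ is the image of $[M]$.

\subsection{Linear independence}

The group $(K_n)_q/(q-1)$ maps to the Grothendieck group of $G$-equivariant sheaves by forgetting the grading.

\begin{lemma}
\label{lem:independence}
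Classes $[\CE_{\dd,c}]$ of pairwise distinct types are $\Z$-linearly independent in $(K_n)_q/(q-1)$.
\end{lemma}

\begin{proof}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition of $n$ and let $L=\prod_iGL_{\mu_i}$. Let $U$ be the variety of commuting block diagonal pairs $(X,Y)$ in which each block of $Y$ is regular nilpotent and the blocks of $X$ have distinct eigenvalues. It is irreducible, and $U/L$ is \'etale over the reduced semi-nilpotent commuting stack. The center $(\C^*)^r$ of $L$ acts trivially on $U$. Pulling back to $U$ and taking the generic ranks of the weight components defines:
$$
\rk_\mu:(K_n)_q/(q-1)\longrightarrow\Z[t_1^{\pm1},\dots,t_r^{\pm1}]
$$

If $c$ has fewer than $r$ blocks, then $X$ has fewer than $r$ eigenvalues on the support of $\CE_{\dd,c}$. In that case $\rk_\mu[\CE_{\dd,c}]=0$.

Suppose that $c$ has exactly $r$ blocks. The points of $\Spec F_c/B$ over a point of $U$ correspond to the permutations $\sigma\in S_r$ such that $n_i=\mu_{\sigma(i)}$ for all $i$. Indeed, $\sigma$ orders the generalized eigenspaces of $X$, and each of them has a unique $Y$-stable flag. At such a point the map $[X,Y]:\fb_c\times\fn\to\fh_c^\perp$ is submersive. This is because $\mathrm{ad}\,X$ is invertible on the off-diagonal blocks, while in each diagonal block the regular nilpotent $Y$ satisfies $[\fn,Y]=[\fn,\fn]$. So $\Spec F_c/B$ is classical and finite over $\Comm_n$ near these points, and:
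$$
\rk_\mu[\CE_{\dd,c}]=\sum_\sigma m_\sigma\prod_{i=1}^rt_{\sigma(i)}^{|\dd^i|}\qquad\text{with all }m_\sigma>0
$$
This is nonzero exactly when the block sizes of $c$ form the partition $\mu$. Each of its monomials then determines the type of $(\dd,c)$.

Given a nontrivial relation, choose a term with the largest number of blocks, and apply $\rk_\mu$ for its partition $\mu$. The monomials of this term occur in no other term, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
We repeatedly use the following observation. A map from a free $\Z[q^{\pm1}]$-module to a torsion-free one is injective if it is injective modulo $q-1$. To see this, divide a nonzero element of the kernel by the largest possible power of $q-1$.

(a) By (i), (ii) and Lemma \ref{lem:independence}, the map $\CA_q\to K_q$ is injective. Next consider:
$$
\Tr(\AH_n)\twoheadrightarrow G(\Tr(\ASBim_n))\xrightarrow{\ \chi\circ\Phi\ }(K_n)_q
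$$
By \eqref{eqn:values}, the composite sends $[E_{\dd,c}]$ to $(-q)^{-|c|}[\CE_{\dd,c}]$. By (iii) and Lemma \ref{lem:independence}, it is injective modulo $q-1$, hence injective. So the first arrow is an isomorphism, and the second is an isomorphism onto the degree $n$ part of $\CA_q$. Both the skein product and the Hall product concatenate the pairs $(\dd,c)$, and $|c|$ is additive under concatenation. The isomorphism is therefore multiplicative.

(b) By Lemma \ref{lem:delta} and Proposition \ref{prop:loop}, we must show that $\chi\circ\kappa:G(\sP^\circ)\to(K_n)_q$ is an isomorphism. Identify $G(\sP)=K_n$ using $\kappa_1$. Twisting by $q_1$ corresponds to raising the $X$-degree by one. Twisting by $q_1q_2$ corresponds to changing the $Z$-degree and shifting by $2$. So $j$ induces a $\Z[q^{\pm1}]$-linear map $(K_n)_q\to G(\sP^\circ)$. It is surjective by Proposition \ref{prop:p}(b), and its composite with $\chi\circ\kappa$ is the identity by \eqref{eqn:square}. Both maps are thus isomorphisms.

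(c) This follows from (a), (b) and Thomason's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
The quadratic relation $T_i-T_i^{-1}=q-q^{-1}$ is preserved by $q\mapsto-q^{-1}$. This substitution thus defines a ring automorphism of $\AH_n$ fixing all braids. It turns the inverse of the map in Theorem \ref{thm:k}(a) into an isomorphism:
$$
\CA\Big|_{(q_1,q_2)\to(q^{-2},q^2)}\xrightarrow{\ \sim\ }\bigoplus_{n=0}^\infty\Tr(\AH_n),\qquad[\CE_{(d_1,\dots,d_n)}]\mapsto q^{1-n}[E_{(d_1,\dots,d_n)}]
$$
The map \eqref{eqn:old} is defined on generators by the same formula.
\end{proof}

\begin{remark}
Theorem \ref{thm:k}(a) also holds for the homotopy category of the underived horizontal trace. Its Grothendieck group is the split Grothendieck group of the underived trace. The isomorphism $\Tr(\AH_n)\to G(\Tr(\ASBim_n))$ factors through a surjection onto this group.
\end{remark}

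\subsection{The need for a collapse}

We finish by justifying the change of target in Theorem \ref{thm:functor}. By a \emph{twist} we mean a homological shift combined with a character of $\torus$ or of a finite cover of it.

\begin{proposition}
\label{prop:nogo}
There is no exact functor $\Tr(\ASBim_2)\to\sC_2$ which intertwines $q$ with a twist and sends every $E_{\dd,c}$ to a twist of $\CE_{\dd,c}$.
\end{proposition}

\begin{proof}
The relation $Y_1=T_1Y_2T_1$ and the quadratic relation give, in $\Tr(\AH_2)$:
\begin{align*}
[E_{(1,0)}]-[E_{(0,1)}]&=(q-q^{-1})[E_{(1)}\star E_{(0)}]\\
[E_{(1)}\star E_{(0)}]-[E_{(0)}\star E_{(1)}]&=(q-q^{-1})[E_{(0,1)}]
\end{align*}
In the shuffle algebra, to which $G(\sC_2)$ maps, we have instead \cite[Proposition 2.7]{GN1}:
\begin{align*}
[\CE_{(1,0)}]-q_1q_2[\CE_{(0,1)}]&=(1-q_1)[\CE_{(1)}\star\CE_{(0)}]\\
[\CE_{(1)}\star\CE_{(0)}]-[\CE_{(0)}\star\CE_{(1)}]&=(q_2-1)[\CE_{(0,1)}]
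\end{align*}
The elements $[\CE_{(0,1)}]$ and $[\CE_{(1)}\star\CE_{(0)}]$ are linearly independent there: the first is a nonzero multiple of $z_1+z_2$, while the second contains the monomial $z_1^2/z_2$.

Suppose that the functor exists, and let $u$ be the unit by which the image of $q$ acts on Grothendieck groups. Comparing the first relations shows that $u-u^{-1}$ is a unit times $1-q_1$. Comparing the second shows that it is a unit times $1-q_2$. This is impossible.
\end{proof}

\end{document}
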